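\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Na}{\nabla}
\newcommand{\cc}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ul}{\mathcal U_{\mathfrak l}}
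\newcommand{\wit}{\widetilde}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\mk}{\operatorname{mk}}
\newcommand{\dist}{\operatorname{dist}_Q}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[Quantum flag manifolds of unbounded dimension]{Spectral metrics on quantum flag manifolds of unbounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58B34; 58B32, 46L30, 53C23}
\keywords{Quantum metric spaces, Quantum flag manifolds, Quantum Gromov-Hausdorff distance, Sato Grassmannian.}

\begin{abstract}
We show that, for a fixed deformation parameter, the irreducible quantum flag manifolds of all types and all dimensions form a precompact family of compact quantum metric spaces. The metrics come from the Dolbeault differential on functions. The result rests on a locality estimate: erasing the nodes of the Dynkin diagram at distance more than $r$ from the marked node moves the space by at most $Cq^r$ in quantum Gromov-Hausdorff distance, where $C$ depends only on $q$. In particular, the quantum Grassmannians converge without collapsing to a quantum Sato Grassmannian, which is a compact spectral metric space. The theorem of Mikkelsen and Kaad on a single quantum projective space follows as a special case.
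\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The $q$-deformations of the compact Hermitian symmetric spaces, known as the irreducible quantum flag manifolds, are a principal meeting point of quantum groups and noncommutative geometry. They carry the canonical Dolbeault complex of Heckenberger and Kolb, \cite{HK1,HK2}, together with associated Dirac operators, \cite{Kra,DD,KT}. Following Connes and Rieffel, one would like to know whether this differential structure produces a compact quantum metric space, and what the limits of such spaces are, \cite{Con,Rie1,Rie2}.

The existing answers concern the projective spaces. Compactness was proved for the Podle\'s sphere by Aguilar and Kaad, \cite{AK}, and for each $\cc P_q^\ell$ by Mikkelsen and Kaad, \cite{MK}. Continuity in $q$ is due to Aguilar, Kaad and Kyed for the sphere, \cite{AKK1}, and was recently obtained by Kaad and Kyed for each $\cc P_q^\ell$, using a variant of the seminorm from \cite{MK}, see \cite{KK}. In all of these results the dimension is fixed.

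Classically there is a good reason for fixing it. The space $\cc P^\ell$ contains $\ell+1$ points whose mutual distances all equal the diameter, so no rescaling of the projective spaces has a compact Gromov-Hausdorff limit other than a point. Gromov's precompactness theorem accordingly requires a bound on the dimension, and without one it is necessary to pass to much weaker notions of convergence, \cite{Gro,Shi}. Infinite dimensional quantum Grassmannians and projective spaces have so far been studied as algebras and as $\si$-$C^*$-algebras, \cite{FH,MM}.

We prove that after $q$-deformation the bound on the dimension is unnecessary. An irreducible quantum flag manifold is specified by a Dynkin diagram $X$ with one marked node. Write $X[r]$ for the subdiagram of nodes within distance $r$ of the marked one. Our main result is the following:
\medskip

\emph{Fix $q\in(0,1)$. Every irreducible quantum flag manifold $X$ is a compact quantum metric space for the norm of its Dolbeault differential, and its quantum Gromov-Hausdorff distance to $X[r]$ is at most $Cq^r$, with $C$ independent of $X$ and $r$. The family of all irreducible quantum flag manifolds is therefore precompact. Its closure is obtained by adding spaces attached to infinite Dynkin diagrams, and these are compact spectral metric spaces.}
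\medskip

The infinite diagrams give the quantum Grassmannians of $a$-planes in $\cc^\infty$, the quantum Sato Grassmannian, and the Lagrangian and orthogonal versions of the latter. No collapse takes place: the state space of $X[r]$ embeds in that of $X$ with distortion $1+O(q^r)$. Nor is compactness obtained by inserting decaying weights by hand. The invariant Hilbert module structure on $(0,1)$-forms is unique up to a scalar, and our choice of scalar keeps the diameters bounded above and below.

Our seminorm uses the differential on functions only. For $\cc P_q^\ell$ it is the norm of the gradient from \cite[Subsection 5.1]{MK}. The commutator seminorm of a full Dolbeault-Dirac operator dominates a multiple of it and hence inherits compactness. As in \cite{MK}, all statements hold for the maximal Lipschitz algebra. We do not address whether the full Dolbeault-Dirac operators have compact resolvent. The spectral triples on the limit spaces are constructed as direct sums, and we make no claim about convergence of Dirac operators.
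\medskip

For a single diagram we follow the strategy of \cite{AKK1,MK} and approximate the counit by states coming from highest weight vectors. A spectral gap argument takes the place of the quantized interval. This gives no control on the constants, and the heart of the paper is a comparison of $X$ with the diagram $X'$ obtained by erasing one distant node. Here we use a unital completely positive map $\Phi$, which is an instance of the adjoint action of the function algebra, see for example \cite{NV}. Its iterates push every state into $X'$. The braiding expresses the displacement caused by $\Phi$ in terms of the gradient, in the spirit of the conjugation formulae of \cite{AKK1,KK}, and shows that the total distance travelled is exponentially small. We also prove a pointwise gradient estimate for $\Phi$ of the kind introduced by Bakry and \'Emery, \cite{BE}. It implies that polynomials extend from $X'$ to $X$ with almost no increase of the Lipschitz seminorm. The errors are summable over the erased nodes.

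\section{Preliminaries}
The parameter $q\in(0,1)$ is fixed throughout. The letter $C$ denotes positive constants which depend \emph{only on $q$} and may change from line to line. Inner products are linear in the second variable. For an element or a column $y$ over a $C^*$-algebra we write $|y|^2:=y^*y$.

\subsection{Compact quantum metric spaces}
Let $B$ be a unital $C^*$-algebra and let $L:B\to[0,\infty]$ be a $*$-invariant seminorm which vanishes at $1$ and is finite on a dense $*$-subalgebra. For states $\ph,\psi$ put
\[
\mk(\ph,\psi):=\sup\big\{|\ph(x)-\psi(x)|\ \big|\ L(x)\leq1\big\}.
\]
The supremum may be restricted to selfadjoint $x$. The pair $(B,L)$ is a \emph{compact quantum metric space} if $\mk$ metrizes the weak-$*$ topology. Given any state $\epsilon$, this is equivalent to total boundedness of
\begin{equation}\label{eq:ball}
\{x=x^*\mid L(x)\leq1,\ \epsilon(x)=0\},
\end{equation}
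see \cite[Theorem 1.8]{Rie1} and \cite[Proposition 1.3]{OR}. If moreover $L(x)=\|[D,x]\|$ for a spectral triple, we speak of a \emph{spectral metric space}. The quantity $\|[D,x]\|\in[0,\infty]$ always means the norm of the form $\inn{D\xi,x\eta}-\inn{\xi,xD\eta}$, so that it is finite exactly on the maximal Lipschitz algebra.

We write $\dist$ for the quantum Gromov-Hausdorff distance of \cite{Rie2}. It is bounded by the sum of the two diameters.

\begin{lemma}\label{l:bridge}
Let $(B,L)$ and $(B',L')$ be compact quantum metric spaces, let $R:B\to B'$ be a unital $*$-homomorphism with $L'\circ R\leq L$, and let $\de>0$. Suppose that every state of $B$ is within distance $\de$ of a state of the form $\psi\circ R$. Suppose also that for each selfadjoint $b$ with $L'(b)\leq1$ there is a selfadjoint $x$ with $L(x)\leq1$ and $\|R(x)-b\|\leq\de$. Then $\dist(B,B')\leq2\de$.
\end{lemma}
\begin{proof}
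By \cite[Theorem 5.2]{Rie2}, the seminorm $\max\{L(x),L'(b),\de^{-1}\|R(x)-b\|\}$ on the direct sum is admissible. It places $\psi$ within distance $\de$ of $\psi\circ R$.
\end{proof}

\subsection{Marked diagrams}
A \emph{finite marked diagram} $X$ consists of a connected Dynkin diagram with simple roots $\al_i$, an invariant form with $d_i:=(\al_i,\al_i)/2\in\{1,2\}$, and a node $s$ such that $\al_s$ has coefficient one in the highest root. Up to symmetry, and in Bourbaki's numbering, the possibilities are:
\begin{itemize}
\item $A_\ell$ with any $s$ (Grassmannians);
\item $B_\ell$ and $D_\ell$ with $s=1$ (quadrics);
\item $C_\ell$ and $D_\ell$ with $s=\ell$ (Lagrangian and orthogonal Grassmannians);
\item one marking of each of $E_6$ and $E_7$.
\end{itemize}
A simply laced diagram with all $d_i=2$ corresponds to the parameter $q^2$. We allow this case because subdiagrams always carry the restricted form.

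For $r\in\mathbb N_0$ let $X[r]$ be the marked subdiagram of nodes at graph distance at most $r$ from $s$. An \emph{infinite marked diagram} is an infinite connected diagram with the same data, such that every $X[r]$ is a finite marked diagram. These are the half-line with any node marked, the full line, and the diagrams $C_\infty$ and $D_\infty$ arising from the third item above.

\subsection{Quantum groups and matrix coefficients}
Until Subsection \ref{ss:infinite}, the marked diagram $X$ is finite. The facts in this subsection and the next can be found in \cite[Chapters 6--8 and 11]{KS} and \cite[Chapter 2]{NT}. We denote the fundamental weights by $\om_i$ and their sum by $\rho$, and we put $q_i:=q^{d_i}$ and $\la:=\om_s$.

The quantized enveloping algebra $\cU$ is generated by $E_i$, $F_i=E_i^*$ and $K_i^{\pm1}$, with
\[
[E_i,F_j]=\de_{ij}\frac{K_i^2-K_i^{-2}}{q_i-q_i^{-1}},\qquad \De(E_i)=E_i\ot K_i+K_i^{-1}\ot E_i .
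\]
A \emph{module} is a finite dimensional $*$-representation with a weight decomposition, $K_i$ acting as $q^{(\al_i,\mu)/2}$ in weight $\mu$. For vectors $a,b$ in a module we put $t_{a,b}(Y):=\inn{a,Yb}$. These functionals span a Hopf $*$-algebra $\cA$, and for every intertwiner $T$ we have
\begin{equation}\label{eq:rules}
t_{a,b}\,t_{a',b'}=t_{a\ot a',b\ot b'},\qquad t_{a,Tb}=t_{T^*a,b}.
\end{equation}
Let $A$ be the universal $C^*$-completion of $\cA$. The counit $\epsilon$ is a character of $A$, and the Haar state $h$ is faithful on $A$ by coamenability.

In the irreducible module $V(\nu)$ of highest weight $\nu$ we choose an orthonormal weight basis $\{e_j\}$ with $e_0$ highest. Put
\[
\ga_j:=\nu-\wt e_j,\qquad d(j):=(\rho,\ga_j),\qquad t_{ij}:=t_{e_i,e_j}.
\]
The conjugate module $\overline{V(\nu)}$ has an orthonormal basis $\{\bar e_j\}$ with $\wt\bar e_j=-\wt e_j$ and
\begin{equation}\label{eq:conj}
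t_{\bar e_i,\bar e_j}=q^{d(j)-d(i)}\,t_{ij}^* ,
\end{equation}
and the vector $\sum_jq^{d(j)}\bar e_j\ot e_j$ is invariant. The matrix of coefficients of any module with respect to an orthonormal basis is unitary. In particular,
\begin{equation}\label{eq:unit}
\sum_i|t_{i0}|^2=1,\qquad \sum_jq^{2d(j)}|t_{0j}|^2=1,\qquad \|t_{i0}\|\leq q^{d(i)} .
\end{equation}
The Peter-Weyl components of $\cA$ are mutually orthogonal for $h$, and
\begin{equation}\label{eq:schur}
h(t_{ij}^*t_{kl})=\de_{ik}\de_{jl}\,q^{2d(i)}Z(\nu)^{-1},\qquad Z(\nu):=\sum_jq^{2d(j)} .
\end{equation}
Each $t_{ij}$ is an eigenvector for the modular automorphism of $h$.

\subsection{The braiding}\label{ss:braid}
For modules $M,N$ there are two natural intertwiners $c,c':M\ot N\to N\ot M$, with $c'_{M,N}=c_{N,M}^{-1}$ and $c_{M,N}^*=c_{N,M}$. On weight vectors they take the form
\begin{equation}\label{eq:braid}
\begin{split}
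c(a\ot b)&=q^{(\wt a,\wt b)}\Big(b\ot a+\sum_{\ga>0}\Theta_\ga(b\ot a)\Big),\\
c'(a\ot b)&=q^{-(\wt a,\wt b)}\Big(b\ot a+\sum_{\ga>0}\Theta'_\ga(b\ot a)\Big).
\end{split}
\end{equation}
Here $\Theta_\ga\in\cU^{\leq0}\ot\cU^{\geq0}$ has weight $(-\ga,\ga)$ and $\Theta'_\ga\in\cU^{\geq0}\ot\cU^{\leq0}$ has weight $(\ga,-\ga)$. Both are independent of the modules and involve only generators indexed by the support of $\ga$. Thus $c$ raises $a$ and lowers $b$, while $c'$ lowers $a$ and raises $b$.

On a summand $V(\kappa)$ of $V(\mu)\ot V(\nu)$, the operator $c^*c$ is multiplication by $q$ to the power $(\kappa,\kappa+2\rho)-(\mu,\mu+2\rho)-(\nu,\nu+2\rho)$. This exponent is largest for $\kappa=\mu+\nu$, whence
\begin{equation}\label{eq:norm}
\big\|c'_{V(\mu),V(\nu)}\big\|=q^{-(\mu,\nu)} .
\end{equation}

The \emph{Levi subalgebra} $\Ul$ is generated by all the $K_i^{\pm1}$ and by $E_i,F_i$ for $i\neq s$. Its braidings $c_{\mathfrak l},c'_{\mathfrak l}$ are obtained by discarding in \eqref{eq:braid} the terms where $\ga$ involves $\al_s$. The formula \eqref{eq:norm} holds for $c'_{\mathfrak l}$ and irreducible $\Ul$-modules as well.

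\subsection{Irreducible quantum flag manifolds}
The coordinate algebra of the \emph{irreducible quantum flag manifold} attached to $X$ is
\[
\cB=\cB(X):=\{t_{a,b}\mid a\text{ is }\Ul\text{-invariant}\},
\]
and $B=B(X)$ is its closure in $A$. We call the elements of $\cB$ \emph{polynomials}. Notice that $\De(\cB)\subseteq\cB\ot\cA$.

The \emph{Pl\"ucker coordinates of level $k$} are the coefficients $z_j:=t_{0j}$ of $V(k\la)$. By \eqref{eq:unit} we have a unital completely positive map
\[
\si_k:\operatorname{End}V(k\la)\to\cB,\qquad \si_k(T):=\sum_{i,j}T_{ij}\,q^{d(i)+d(j)}z_i^*z_j=\sum_{i,j}T_{ij}\,q^{d(j)}t_{\bar e_0\ot e_0,\bar e_i\ot e_j}.
\]
The next two lemmas are known, see \cite{HK1} and \cite{Li}, but the proofs are short.

\begin{lemma}\label{l:span}
Each $\si_k$ is injective, and every polynomial lies in the image of some $\si_k$.
\end{lemma}
\begin{proof}
By \cite[Section 23.3]{Lus}, the module $\overline{V(k\la)}\ot V(k\la)$ is generated by the weight zero vector $\bar e_0\ot e_0$, subject only to being annihilated by $E_s^{k+1},F_s^{k+1}$ and by $E_i,F_i$ for $i\neq s$. Cyclicity gives injectivity. If $a$ is $\Ul$-invariant and $k$ is large, some intertwiner sends $\bar e_0\ot e_0$ to $a$, and \eqref{eq:rules} gives the second claim.
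\end{proof}

\begin{lemma}\label{l:univ}
Every unital $*$-representation $\pi$ of $\cB$ by bounded operators extends to $B$.
\end{lemma}
\begin{proof}
Put $\pi':=(\pi\ot1)\De$. The slice map $1\ot h$ is faithful and sends $\pi'(x)$ to $h(x)1$. Hence $\|\pi'(x)\|=\lim_nh((x^*x)^n)^{1/2n}=\|x\|$. Now use that $\pi=(1\ot\epsilon)\pi'$.
\end{proof}

\section{Spectral geometry of irreducible quantum flag manifolds}

\subsection{The gradient}
Let $W$ be the irreducible $\Ul$-module with lowest weight $\al_s$. It has an orthonormal weight basis $\{w_\be\}$ indexed by the positive roots involving $\al_s$. If $a$ is a $\Ul$-invariant vector in a module $M$, then $E_sa$ is annihilated by $F_i$ for all $i\neq s$. There is thus a unique $\Ul$-intertwiner
\[
\iota_a:W\to M\quad\text{with}\quad\iota_a(w_{\al_s})=E_sa ,
\]
and $\iota_a^*\iota_a=\|E_sa\|^2$ by Schur's lemma.

\begin{dfn}
The \emph{gradient} of a polynomial $x=t_{a,b}$ is the column $\Na x:=(\pa_\be x)_\be$ with entries $\pa_\be x:=t_{\iota_a(w_\be),b}$. We put $L(x):=\max\{\|\Na x\|,\|\Na(x^*)\|\}$.
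\end{dfn}

If $w_\be=Y_\be w_{\al_s}$ with $Y_\be\in\Ul$, then $(\pa_\be x)(Y)=x(F_sY_\be^*Y)$, so $\pa_\be$ is well defined and linear. Since $\iota_{a\ot a'}(w)=\iota_a(w)\ot a'+a\ot\iota_{a'}(w)$, it is a derivation from $\cB$ to $\cA$. We have $\De\pa_\be=(\pa_\be\ot1)\De$, and unitarity of $W$ shows that $|\Na x|^2\in\cB$.

The gradient is the Dolbeault differential of \cite{HK1,HK2} written in an orthonormal frame, although our proofs only use the definition above. For $\cc P_q^\ell$, the $\pa_\be$ agree up to phases with the components of the gradient in \cite[Subsection 5.1]{MK}, as one checks on the generators $z_i^*z_j$ using \eqref{eq:conj}.

\begin{lemma}\label{l:symbol}
For $T\in\operatorname{End}V(\la)$ we have $|\Na\si_1(T)|^2\leq\si_1(T^*T)$.
\end{lemma}
\begin{proof}
For $a=\bar e_0\ot e_0$ we have $E_sa=q_s^{1/2}E_s\bar e_0\ot e_0$. Hence $\iota_a(w_\be)=q_s^{1/2}a_\be\ot e_0$, where the $a_\be$ are orthonormal. With $y_i:=\sum_jT_{ij}q^{d(j)}z_j$ this gives $\pa_\be\si_1(T)=q_s^{1/2}\sum_it_{a_\be,\bar e_i}y_i$. The matrix $(t_{a_\be,\bar e_i})$ is a contraction and $\sum_i|y_i|^2=\si_1(T^*T)$.
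\end{proof}

\subsection{Commutators and the Lipschitz algebra}\label{ss:comm}
Consider the graded Hilbert space $H:=L^2(B,h)\oplus L^2(A,h)^{\oplus\dim W}$, on which $B$ acts by left multiplication. The gradient respects the decomposition of $H$ into finite dimensional Peter-Weyl blocks $H_\nu$. The sum of $\Na$ and its formal adjoint therefore has an odd selfadjoint closure $D$. Since $|\Na x|^2\in B$ and $h$ is faithful, $\|[D,x]\|=L(x)$ for polynomials. We extend $L$ by
\[
L(x):=\|[D,x]\|\in[0,\infty]\qquad x\in B .
\]
This seminorm is lower semicontinuous and satisfies the Leibniz inequality. The following argument is that of \cite[Subsection 3.1]{MK} and \cite{AKK2}.

\begin{lemma}\label{l:smooth}
For a state $\ph$ on $A$ and $x\in B$, the element $x_\ph:=(1\ot\ph)\De(x)$ satisfies $L(x_\ph)\leq L(x)$. There are states $\ph_n$ such that $x_{\ph_n}\in\cB$ and $x_{\ph_n}\to x$ for all $x\in B$. In particular, $\mk$ can be computed using selfadjoint polynomials.
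\end{lemma}
\begin{proof}
The unitary $\xi\ot y\mapsto\De(\xi)(1\ot y)$ on $H\ot L^2(A,h)$ commutes with $D\ot1$ and conjugates $x\ot1$ into $\De(x)$. This proves the inequality for vector states. Since $h$ is faithful, convex combinations of the states $h(y^*\cdot y)$ with $y\in\cA$ are weak-$*$ dense, and the general case follows by lower semicontinuity. Each such combination vanishes on all but finitely many Peter-Weyl components, so it suffices to let $\ph_n$ be combinations converging to $\epsilon$.
\end{proof}

\subsection{Restriction to subdiagrams}\label{ss:restr}
Let $X'\subseteq X$ be a connected subdiagram containing $s$. Restriction of functionals gives a $*$-homomorphism $R$ from $A$ to the corresponding algebra for $X'$, and $R(\cB(X))\subseteq\cB(X')$.

Call an index $j$ for $V(k\la)$ \emph{small} if $\ga_j$ is supported on $X'$. The small basis vectors span the module $V(k\la)$ of $X'$, and we choose bases accordingly. Then $R(z_j)=z_j$ for small $j$ and $R(z_j)=0$ otherwise. By Lemma \ref{l:span}, the map $R:\cB(X)\to\cB(X')$ is onto, and its kernel is spanned by the $z_i^*z_j$ for which $i$ or $j$ is not small.

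In the same way, $R\pa_\be=\pa_\be R$ when $\be$ is supported on $X'$. If $\be$ is not supported on $X'$ but $\wt b$ is, then $R(\pa_\be t_{a,b})=0$ for weight reasons. Together with Lemma \ref{l:smooth} this yields
\begin{equation}\label{eq:restr}
L(R(x))\leq L(x)\qquad\text{for all }x\in B(X),
\end{equation}
and
\begin{equation}\label{eq:restrII}
R(|\Na x|^2)=|\Na R(x)|^2\qquad\text{for all }x\in\operatorname{span}\{z_i^*z_j\mid i,j\text{ small}\}.
\end{equation}

\section{The quantum metric structure of a fixed flag manifold}
In this section $X$ is fixed, and $C_X$ denotes constants which may depend on $X$. We begin with a gap estimate for the operator $E_s$.

\begin{lemma}\label{l:gap}
Let $\ga$ be a non-empty sum of simple roots. There is a constant $C_{X,\ga}$ with the following property. If $k\in\mathbb N_0$, the weight $k\la+\ga$ is dominant, and $a\in V(k\la+\ga)$ has weight $k\la$ and satisfies $E_ia=0$ for all $i\neq s$, then
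\[
\|a\|\leq C_{X,\ga}\,q_s^{k/2}\|E_sa\| .
\]
\end{lemma}
\begin{proof}
Let $v_k$ be the highest weight unit vector of $V(k\la+\ga)$. For $0\leq\de\leq\ga$, let $\cU^-_\de$ be the span of the monomials in the $F_i$ of weight $-\de$, and define seminorms
\[
N_k(Y):=q^{k(\la,\de)/2}\|Yv_k\|\qquad Y\in\cU^-_\de .
\]
The representation theory of $\cU_{q_i}(\mathfrak{su}(2))$ shows that $q_s^{k/2}F_s$ and $F_i$, $i\neq s$, are bounded uniformly in $k$ on the weight spaces of weight at least $k\la$. Hence $\sup_kN_k(Y)<\infty$. Next, identify $v_{k+1}$ with $e_0\ot v_k\in V(\la)\ot V(k\la+\ga)$. The component of $Yv_{k+1}$ along $e_0$ is $q^{-(\la,\de)/2}e_0\ot Yv_k$, so $N_{k+1}\geq N_k$.

The kernels of $N_k$ on $\cU^-_\ga$ therefore stabilize from some $k_1$ on. Fix a complement of the stable kernel, and on it fix linear maps $Y\mapsto Y_i\in\cU^-_{\ga-\al_i}$ with $Y=\sum_iF_iY_i$. For $k\geq k_1$ we can write $a=Yv_k$ with $Y$ in this complement, where $N_{k_1}$ is a norm. Then $N_k(Y_s)\leq C_{X,\ga}N_{k_1}(Y)\leq C_{X,\ga}N_k(Y)$, which means that $\|Y_sv_k\|\leq C_{X,\ga}q_s^{k/2}\|a\|$. The estimate follows since $\|a\|^2=\inn{E_sa,Y_sv_k}$.

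For the finitely many $k<k_1$ it suffices to note that $E_sa=0$ forces $a=0$, since $k\la$ is not the highest weight.
\end{proof}

Let $z:=z_0$ be of level one, so that $z^k$ is the coordinate $z_0$ of level $k$. Put $Z_k:=Z(k\la)=h(z^{*k}z^k)^{-1}$. This sequence is non-decreasing because $\|z\|\leq1$, and it is bounded by $\prod_{\al>0}(1-q^{2(\rho,\al)})^{-1}$ by the Poincar\'e-Birkhoff-Witt theorem. As in \cite{AKK1,MK} we consider the states $h_k(x):=Z_k\,h(z^{*k}xz^k)$ on $B$.

\begin{prop}\label{p:counit}
We have $\mk(h_k,\epsilon)\leq C_Xq^k$ for all $k\in\mathbb N_0$.
\end{prop}
\begin{proof}
At level $l$ we have $h_k(z_0^*z_0)=Z_k/Z_{k+l}\to1$. By \eqref{eq:unit} and the Cauchy-Schwarz inequality, $h_k(z_i^*z_j)\to0$ unless $i=j=0$. Lemma \ref{l:span} now shows that $h_k\to\epsilon$ in the weak-$*$ topology. It remains to prove that $|h_{k+1}(x)-h_k(x)|\leq C_Xq^kL(x)$ for selfadjoint polynomials $x=t_{a,b}$.

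Let $\tau$ be the constant with $h(z^*y)=\tau h(yz^*)$ for all $y$, and define vectors in $L^2(A,h)$ by
\[
\xi_k:=Z_k^{1/2}z^k,\qquad \eta_k:=\tau Z_{k+1}Z_k^{-1/2}z^{k+1}z^* .
\]
Then $h_k(x)=\inn{x\xi_k,\xi_k}$, $h_{k+1}(x)=\inn{x\xi_k,\eta_k}$ and $\|\eta_k\|_2\leq C_X$.

The vector $\eta_k$ is a coefficient of $V((k+1)\la)\ot\overline{V(\la)}$ between vectors of weight $k\la$. The highest weights of this module have the form $k\la+\ga_j$, where $j$ runs through the basis of $V(\la)$. The component of $\eta_k$ of type $k\la$ is a multiple of $\xi_k$, and it equals $\xi_k$ since $\inn{\xi_k,\eta_k}=1$. Letting $P_k$ be the projection onto the Peter-Weyl components of types $k\la+\ga_j$ with $j\neq0$, we get
\[
|h_{k+1}(x)-h_k(x)|\leq C_X\|P_k(x\xi_k)\|_2 .
\]

We have $xz^k=t_{a\ot e_0,b\ot e_0}$. The vector $a\ot e_0$ has weight $k\la$, is annihilated by $E_i$ for $i\neq s$, and satisfies $E_s(a\ot e_0)=q_s^{k/2}E_sa\ot e_0$. Each Peter-Weyl component of $xz^k$ has the form $\sum_jt_{a_j,e_j}$, where the $a_j$ are images of $a\ot e_0$ under intertwiners. The corresponding component of $q_s^{k/2}(\pa_{\al_s}x)z^k$ is $\sum_jt_{E_sa_j,e_j}$. Lemma \ref{l:gap} and \eqref{eq:schur} therefore give
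\[
\|P_k(x\xi_k)\|_2\leq C_Xq_s^k\|(\pa_{\al_s}x)\xi_k\|_2\leq C_Xq^kL(x).\qedhere
\]
\end{proof}

\begin{prop}\label{p:fixed}
The pair $(B(X),L)$ is a compact quantum metric space for every finite marked diagram $X$.
\end{prop}
\begin{proof}
Put $\be_k:=(h_k\ot1)\De:B\to A$. For selfadjoint $x$ and a state $\ph$ on $A$ we have $\ph(x-\be_k(x))=(\epsilon-h_k)(x_\ph)$. Lemma \ref{l:smooth} and Proposition \ref{p:counit} yield $\|x-\be_k(x)\|\leq C_Xq^kL(x)$. As $\be_0(x)=h(x)1$, the set \eqref{eq:ball} is bounded. Each $h_k$ vanishes on all but finitely many Peter-Weyl components, so $\be_k$ has finite rank. The set \eqref{eq:ball} is thus totally bounded.
\end{proof}

\section{Erasing a node}\label{s:erase}
In this section $X'$ is obtained from $X$ by erasing an end node $p$, in one of the following situations:
\begin{enumerate}
\item $X$ has type $A$;
\item $X$ has type $C_\ell$ or $D_\ell$ with $s=\ell$, and $p=1$;
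\item $X$ has type $B_\ell$ or $D_\ell$ with $s=1$, and $p=\ell$.
\end{enumerate}
Let $n$ be the distance from $p$ to $s$. We assume that $n\geq r_0$, where $r_0\geq6$ depends only on $q$ and will be enlarged finitely many times.

Put $\om:=\om_p$ and $V:=V(\om)$. We denote the weight basis of $V$ by $\{f_m\}$, put $t_m:=t_{f_m,f_0}$, and let $\chi(m)$ be the coefficient of $\al_s$ in $\ga_m$.

\begin{lemma}\label{l:types}
We have $\chi(m)\in\{0,1\}$ for all $m$, and
\[
\sum_mq^{d(m)}\leq C,\qquad\sum_{\chi(m)=1}q^{2d(m)}\leq Cq^{2n}.
\]
\end{lemma}
\begin{proof}
Notice that $d(m)$ is at least the height of $\ga_m$. In the first two cases $V$ is the vector representation or its conjugate. Its weights show that $\chi(m)\leq1$, that each height occurs at most twice, and that $\chi(m)=1$ forces height greater than $n$.

In the third case $V$ is a spin or half-spin representation. In the usual coordinates, $\ga_m=\sum_{i\in S}\varepsilon_i$ for distinct subsets $S\subseteq\{1,\ldots,\ell\}$. Here $\chi(m)$ is $1$ if $1\in S$ and $0$ otherwise, and $d(m)\geq\sum_{i\in S}(\ell-i)$. Since $\ell-1\geq n$, both estimates hold with the constant $\prod_{j\geq0}(1+q^j)$.
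\end{proof}

The values of $\chi$ split $V$ into $\Ul$-submodules $V^0\oplus V^1$, and $V^0$ is irreducible. We define an element of $A$ and two completely positive maps on $A$ by
\[
u:=\sum_{\chi(m)=1}t_m^*t_m,\qquad\Phi(y):=\sum_mt_m^*yt_m,\qquad\wit\Phi(y):=\sum_mq_s^{-4\chi(m)}t_m^*yt_m .
\]
By \eqref{eq:unit} and Lemma \ref{l:types}, the map $\Phi$ is unital, $0\leq u\leq1$, and
\begin{equation}\label{eq:small}
\sum_m\|t_m\|\leq C,\qquad\|u\|\leq Cq^{2n}.
\end{equation}
This is the decisive difference from the classical case, where $\|u\|=1$. By \eqref{eq:conj},
\begin{equation}\label{eq:hat}
\Phi(t_{a,b})=t_{\hat a,\bar f_0\ot b\ot f_0},\qquad\hat a:=\sum_mq^{d(m)}\bar f_m\ot a\ot f_m .
\end{equation}
If $a$ is $\Ul$-invariant then so is $\hat a$, and hence $\Phi(\cB)\subseteq\cB$.

\subsection{Attraction to the subdiagram}
We first relate $u$ and $\Phi$ to the Pl\"ucker coordinates. Small indices are defined with respect to $X'$, as in Subsection \ref{ss:restr}.

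\begin{lemma}\label{l:comm}
At every level $k$ we have
\begin{equation}\label{eq:u}
(1-q_s^{2k})\,u=\sum_j\big(1-q^{2(\om,\ga_j)}\big)q^{2d(j)}z_j^*z_j ,
\end{equation}
and for small $i,j$ we have
\begin{equation}\label{eq:eigen}
\Phi(z_i^*z_j)=z_i^*z_j\big(1+(1-q_s^{2k})u\big).
\end{equation}
Moreover, $u\in\cB$ and $|\Na u|^2\leq Cu$.
\end{lemma}
\begin{proof}
Since $e_0$ and $f_0$ are highest, only the leading term of \eqref{eq:braid} survives in $c'(e_j\ot f_0)$ and in $c'(f_m\ot e_0)$. The identity $t_{f_m\ot e_0,c'(e_j\ot f_0)}=t_{c'(f_m\ot e_0),e_j\ot f_0}$ thus reads
\begin{equation}\label{eq:qcomm}
q^{(\om,\ga_j)}\,t_mz_j=q_s^{k\chi(m)}\,z_jt_m .
\end{equation}
Only the leading term survives in $c(e_j\ot\bar f_0)$, as $\bar f_0$ is lowest. If $\chi(m)=1$, the same holds for $c(\bar f_m\ot e_0)$. Indeed, lowering $e_0$ requires $\al_s$, and $\bar f_m$ cannot be raised by a weight involving $\al_s$. Therefore \eqref{eq:qcomm} also holds with $t_m^*$ in place of $t_m$ when $\chi(m)=1$.

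Apply $|\cdot|^2$ to \eqref{eq:qcomm}, multiply by $q^{2d(j)}$ and sum over $j$ and $m$. By \eqref{eq:unit} the result is $\sum_jq^{2(\om,\ga_j)+2d(j)}z_j^*z_j=1-(1-q_s^{2k})u$, which is \eqref{eq:u}.

For small $i,j$ we have $(\om,\ga_i)=(\om,\ga_j)=0$, and the relations give
\[
\Phi(z_i^*z_j)=z_i^*\big(1+(q_s^{-2k}-1)u\big)z_j,\qquad uz_j=q_s^{2k}z_ju .
\]
This proves \eqref{eq:eigen}. Finally, \eqref{eq:u} says that $(1-q_s^2)u=\si_1(T)$ with $0\leq T\leq1$. The last claim follows from Lemma \ref{l:symbol} and $T^2\leq T$.
\end{proof}

\begin{lemma}\label{l:attract}
Let $\Psi$ be either $\Phi$ or $\wit\Phi$, let $\ph$ be a state on $A$, and put $\ph_N:=\ph\circ\Psi^N$. Then
\[
\ph_N(u)\leq Cq^{2n+N},\qquad\ph_N(1)\leq1+Cq^{2n}.
\]
Every weak-$*$ cluster point of $\{\ph_N|_B\}$ has the form $\psi\circ R$ for a positive functional $\psi$ on $B(X')$.
\end{lemma}
\begin{proof}
The selfadjoint operator $T:=q^{(\om,\om)}c'$ on $V\ot V$ fixes $f_0\ot f_0$, so $t_{\xi,f_0\ot f_0}=t_{T\xi,f_0\ot f_0}$ for all $\xi$. On $V^1\ot V^0$ the braiding $c'$ agrees with $c'_{\mathfrak l}$ and takes values in $V^0\ot V^1$. The highest weights of the $\Ul$-module $V^1$ have the form $\om-\ga$, where $\ga$ involves $\al_p$, so that $(\om,\ga)\geq1$. The Levi version of \eqref{eq:norm} shows that $T$ has norm at most $q$ on $V^1\ot V^0$. Summing over $\chi(m)=0$ and $\chi(l)=1$, we obtain
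\[
\sum_mt_m^*ut_m=\sum_{l,m}|t_lt_m|^2\leq q^2\sum_{l,m}|t_mt_l|^2\leq q^2u .
\]
Hence $\Psi(u)\leq(q^2+q^{-8}\|u\|)u\leq qu$, once $r_0$ is large. Also $\Psi(1)\leq1+q^{-8}u$. The two estimates follow by iteration and \eqref{eq:small}.

A cluster point vanishes on $u$. By \eqref{eq:u} it vanishes on $z_j^*z_j$ whenever $j$ is not small, and by the Cauchy-Schwarz inequality it then vanishes on the kernel of $R:\cB(X)\to\cB(X')$. Its GNS-representation thus defines a representation of $\cB(X')$, to which Lemma \ref{l:univ} applies.
\end{proof}

\subsection{The displacement of states}
Every polynomial has a finite decomposition $x=\sum_{j\in\mathbb Z}x_j$, where $x_j$ is a sum of coefficients $t_{a,b}$ with $(\om,\wt b)=j$. The $x_j$ are the Fourier components for the circle action obtained by slicing $\De$ on the right with characters of $A$. Thus $\|x_j\|\leq\|x\|$ and $(x_j)^*=(x^*)_{-j}$, and $L(x_0)\leq L(x)$ by Lemma \ref{l:smooth}. Put $\kappa(x):=\sum_jq^{-j}x_j$.

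\begin{lemma}\label{l:displace}
For every polynomial $x$ we have $|\kappa(x)-\Phi(x)|^2\leq C\|\Na x\|^2\,u$.
\end{lemma}
\begin{proof}
Let $a$ be $\Ul$-invariant and expand $c'(f_m\ot a)$ by \eqref{eq:braid}. A term with $\ga>0$ annihilates $a$ if $\ga$ does not involve $\al_s$, and it annihilates $f_m$ if $\ga$ involves $\al_s$ more than once. A monomial in the $E_i$ containing $E_s$ exactly once annihilates $a$ unless it has the form $YE_s$, in which case it sends $a$ to $\iota_a(Yw_{\al_s})$. Hence
\begin{equation}\label{eq:first}
c'(f_m\ot a)=a\ot f_m+(\iota_a\ot1)(\theta_m)
\end{equation}
for vectors $\theta_m=\sum_{\be,l}\theta_m^{\be l}\,w_\be\ot f_l\in W\ot V^1$ which do not depend on $a$ or on its module.

To bound $\theta_m$, take $a=\bar e_0\ot e_0\in\overline{V(\la)}\ot V(\la)$, for which $\iota_a^*\iota_a=q_s$. Let $w_\circ$ be the longest element of the Weyl group. The highest weights of this module are at most $\la-w_\circ\la$, and $(\om,\la-w_\circ\la)=(\om-w_\circ\om,\la)\leq d_s$ by Lemma \ref{l:types}. By \eqref{eq:norm}, the left hand side of \eqref{eq:first} has norm at most $q_s^{-1}$. The two terms on the right are orthogonal, so $\|\theta_m\|\leq q_s^{-3/2}$.

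Now let $x=t_{a,b}$ with $b$ a weight vector. We have $c'(b\ot f_0)=q^{-(\om,\wt b)}f_0\ot b$, so \eqref{eq:rules} and \eqref{eq:first} give
\[
t_m\kappa(x)=t_{c'(f_m\ot a),b\ot f_0}=xt_m+\sum_{\be,l}\overline{\theta_m^{\be l}}\,(\pa_\be x)\,t_l .
\]
By linearity, the outer two expressions agree for all polynomials. Multiplying by $t_m^*$ on the left and summing, we find that
\[
\kappa(x)-\Phi(x)=\sum_{\chi(l)=1}y_lt_l,\qquad y_l:=\sum_{m,\be}\overline{\theta_m^{\be l}}\,t_m^*\,\pa_\be x .
\]
The row $(y_l)$ has norm at most $\sum_m\|t_m\|\,\|\theta_m\|\,\|\Na x\|\leq C\|\Na x\|$, by \eqref{eq:small}.
\end{proof}

\begin{prop}\label{p:dense}
For every state $\ph$ on $B(X)$ there is a state $\psi$ on $B(X')$ with $\mk(\ph,\psi\circ R)\leq Cq^n$.
\end{prop}
\begin{proof}
Extend $\ph$ to $A$, put $\ph_N:=\ph\circ\Phi^N$, and let $\psi\circ R$ be a cluster point as in Lemma \ref{l:attract}. Let $x$ be a selfadjoint polynomial with $L(x)\leq1$. Lemma \ref{l:displace} gives $\|\kappa(x)-\Phi(x)\|\leq Cq^n$. Since $\Phi(x)$ is selfadjoint, the element
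\[
\kappa(x)-\kappa(x)^*=\sum_j(q^{-j}-q^j)x_j
\]
has norm at most $Cq^n$, and so do its Fourier components. Therefore
\[
\|x-x_0\|\leq Cq^n\sum_{j\neq0}|q^{-j}-q^j|^{-1}\leq Cq^n .
\]
As $\kappa(x_0)=x_0$, Lemmas \ref{l:attract} and \ref{l:displace} also give
\[
|\ph_N(x_0)-\ph_{N+1}(x_0)|\leq\ph_N\big(|x_0-\Phi(x_0)|^2\big)^{1/2}\leq Cq^{n+N/2}.
\]
Summing over $N$ we conclude that $|\ph(x)-\psi(R(x))|\leq Cq^n$.
\end{proof}

\subsection{The gradient estimate}
Proposition \ref{p:dense} says that the states of $X'$ are almost dense among those of $X$. To compare the two metrics we must also control the effect of $\Phi$ on gradients.

\begin{prop}\label{p:grad}
For every polynomial $x$ we have $|\Na\Phi(x)|^2\leq\wit\Phi\big(|\Na x|^2\big)$.
\end{prop}
\begin{proof}
Write $x=t_{a,b}$ and let $\hat a$ be as in \eqref{eq:hat}. The vector $\zeta:=\sum_mq^{d(m)}\bar f_m\ot f_m$ is invariant and $a$ has weight zero. Only the middle term of the iterated coproduct of $E_s$ therefore contributes to $E_s\hat a$:
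\[
E_s\hat a=\sum_mq^{d(m)}q^{(\wt f_m,\al_s)}\,\bar f_m\ot E_sa\ot f_m .
\]
It follows that $\iota_{\hat a}(w)=(1\ot\iota_a\ot1)(1\ot c_{\mathfrak l})(\zeta\ot w)$, because both sides are $\Ul$-intertwiners and they agree on the lowest weight vector $w_{\al_s}$. Writing $c_{\mathfrak l}(f_m\ot w_\be)=\sum_{\de,l}c_{m\be}^{\de l}\,w_\de\ot f_l$, we get
\[
\pa_\be\Phi(x)=\sum_{m,\de,l}\overline{c_{m\be}^{\de l}}\;t_m^*(\pa_\de x)t_l .
\]
The coefficient $c_{m\be}^{\de l}$ vanishes unless $\chi(m)=\chi(l)$. Hence $\Na\Phi(x)=\Gamma^*y$, where the matrix $\Gamma$ and the column $y$ have entries
\[
\Gamma_{(\de,l),\be}:=\sum_mq_s^{2\chi(m)}c_{m\be}^{\de l}\,t_m,\qquad y_{(\de,l)}:=q_s^{-2\chi(l)}(\pa_\de x)t_l .
\]
Since $|y|^2=\wit\Phi(|\Na x|^2)$, it suffices to show that $\|\Gamma\|\leq1$.

For this we realize $W$, up to a shift of weights, inside a module over all of $\cU$. The weight $\al_s-2\la$ is antidominant, and we let $M$ be the irreducible $\cU$-module with this lowest weight. Its lowest weight vector generates a $\Ul$-submodule $M^0$. There is a unitary $W\to M^0$, written $w_\be\mapsto w'_\be$, which shifts weights by $-2\la$ and commutes with $E_i,F_i,K_i$ for $i\neq s$. Vectors in $M^0$ cannot be lowered by a weight involving $\al_s$, so \eqref{eq:braid} gives
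\[
c(f_m\ot w'_\be)=q^{-2(\wt f_m,\la)}\sum_{\de,l}c_{m\be}^{\de l}\,w'_\de\ot f_l .
\]
Let $t:=\sum_mf_m\ot t_m$, viewed as a column over $A$. Since $q^{2(\om-\wt f_m,\la)}=q_s^{2\chi(m)}$, the matrix $\Gamma$ is the restriction to $M^0$ of $q^{2(\om,\la)}c\,(t\ot1_M)$.

For a module $N$, denote its unitary matrix of coefficients by $U^N$. Then
\[
c\,(t\ot1_M)\,U^M=c\,U^{V\ot M}(f_0\ot1_M)=U^{M\ot V}c\,(f_0\ot1_M).
\]
As $f_0$ is highest, $c(f_0\ot\xi)=q^{(\om,\wt\xi)}\xi\ot f_0$ for weight vectors $\xi\in M$. Moreover $(\om,\wt\xi)\geq(\om,\al_s-2\la)=-2(\om,\la)$, because $p\neq s$. Thus $\|c\,(t\ot1_M)\|\leq q^{-2(\om,\la)}$, and $\|\Gamma\|\leq1$.
\end{proof}

\subsection{Extension of Lipschitz functions}
Let $b\in\cB(X')$ be selfadjoint. By Lemma \ref{l:span} we may write $b=\si_k(T)$ with $T=T^*$. Extending $T$ by zero we get a selfadjoint element $\wit b:=\si_k(T\oplus0)\in\cB(X)$ with $R(\wit b)=b$. The constants below do not depend on the level $k$.

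\begin{prop}\label{p:extend}
We have
\[
\|\wit b\|\leq(1+Cq^n)\|b\|,\qquad L(\wit b)\leq L(b)+Cq^n\big(L(b)+\|b\|\big).
\]
\end{prop}
\begin{proof}
Put $x:=\wit b$. By \eqref{eq:eigen} we have $x=\Phi(x)-\vartheta xu$ with $\vartheta:=1-q_s^{2k}\in[0,1]$. Let $\ph$ be a state on $A$.

First take $\ph_N:=\ph\circ\Phi^N$. By Lemma \ref{l:attract},
\[
|\ph_N(x)-\ph_{N+1}(x)|\leq\|x\|\,\ph_N(u)^{1/2}\leq Cq^{n+N/2}\|x\| .
\]
Summing and passing to a cluster point gives $|\ph(x)|\leq\|b\|+Cq^n\|x\|$. The first estimate follows when $r_0$ is large.

Next take $\ph_N:=\ph\circ\wit\Phi^N$, and define seminorms on columns by $\|y\|_N:=\ph_N(|y|^2)^{1/2}$. Proposition \ref{p:grad} says that $\|\Na\Phi(x)\|_N\leq\|\Na x\|_{N+1}$. The Leibniz rule gives
\[
\Na x=\Na\Phi(x)-\vartheta(\Na x)u-\vartheta x\Na u ,
\]
and since $u^2\leq u$ and $|\Na u|^2\leq Cu$ we obtain
\[
\|\Na x\|_N\leq\|\Na x\|_{N+1}+Cq^{n+N/2}\big(L(x)+\|x\|\big).
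\]
By Lemma \ref{l:attract} and \eqref{eq:restrII}, we have $\limsup_N\|\Na x\|_N\leq(1+Cq^{2n})L(b)$. Summing over $N$ and taking the supremum over $\ph$ yields
\[
L(x)\leq(1+Cq^{2n})L(b)+Cq^n\big(L(x)+\|x\|\big).
\]
Since $L(x)$ is finite, the second estimate follows when $r_0$ is large.
\end{proof}

\section{Quantum flag manifolds of unbounded dimension}
The number $r_0$ is from now on fixed.

\subsection{Uniform estimates}
\begin{prop}\label{p:uniform}
Let $X$ be a finite marked diagram, let $r\geq r_0$, and let $R:B(X)\to B(X[r])$ be the restriction.
\begin{enumerate}
\item Every state of $B(X)$ is within distance $Cq^r$ of a state of the form $\psi\circ R$.
\item The state space of $B(X)$ has diameter at most $C$.
\item Let $b\in\cB(X[r])$ be selfadjoint with $\epsilon(b)=0$. Its extension by zero satisfies $\|\wit b\|\leq C\|b\|$ and $L(\wit b)\leq(1+Cq^r)L(b)$.
\end{enumerate}
\end{prop}
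\begin{proof}
We can pass from $X$ to $X[r]$ by erasing nodes as in Section \ref{s:erase}. For $E_6$ and $E_7$ there is nothing to erase, since $r\geq6$. In the first two situations of that section, the diagram stays in the same series at every step. For a quadric with $X\neq X[r]$ we first erase the node $\ell$ and then continue in type $A$. The distances $n_1,n_2,\ldots$ of the erased nodes from $s$ exceed $r$, and each value occurs at most twice. Hence $\sum_iq^{n_i}\leq Cq^r$.

Now (1) follows from Proposition \ref{p:dense}, since composition with a restriction map does not increase distances, by \eqref{eq:restr}. There are only finitely many diagrams of the form $X[r_0]$, so (2) follows from (1) and Proposition \ref{p:fixed}.

A composition of extensions by zero is an extension by zero. Proposition \ref{p:extend} shows that each step multiplies both $\|\cdot\|$ and $L+\|\cdot\|$ by at most $1+Cq^{n_i}$. It follows that $\|\wit b\|\leq C\|b\|$ and $L(\wit b)\leq L(b)+Cq^r(L(b)+\|b\|)$. Finally, $\|b\|\leq CL(b)$ by (2).
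\end{proof}

\subsection{Infinite diagrams}\label{ss:infinite}
Let $X$ be an infinite marked diagram. Consider the $C^*$-algebra of bounded sequences $x=(x_r)$ with $x_r\in B(X[r])$ and $R(x_{r+1})=x_r$, and put
\[
L(x):=\sup_rL(x_r)=\lim_rL(x_r).
\]
By the Leibniz inequality, the sequences with $L(x)<\infty$ form a unital $*$-subalgebra. We define $B(X)$ to be its closure, and we write $R:B(X)\to B(X[r])$ for the coordinate maps. A construction of this kind is used in the completeness proof of \cite{Lat}.

Choose compatible bases in the increasing union of the modules $V(k\la)$ of the diagrams $X[r]$. Each $z_i^*z_j$ then defines a compatible sequence, and we let $\cB(X)$ be the span of these sequences over all levels. The next result shows that $B(X)$ contains nothing beyond what the Pl\"ucker coordinates provide.

\begin{prop}\label{p:infinite}
Let $X$ be infinite. Then $(B(X),L)$ is a compact quantum metric space, $\cB(X)$ is a dense subspace on which $L$ is finite, and Proposition \ref{p:uniform} holds for $X$.
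\end{prop}
\begin{proof}
Applying Proposition \ref{p:uniform} (3) to $X[r]\subseteq X[n]$ for all $n\geq r$ proves (3) for $X$. In particular, $L$ is finite on $\cB(X)$. In the same way, (1) implies that
\begin{equation}\label{eq:tail}
\|x\|\leq\|x_r\|+Cq^rL(x)\qquad\text{for }x=x^*\text{ and }r\geq r_0 .
\end{equation}
The image of the set \eqref{eq:ball} in each $B(X[r])$ is totally bounded by Proposition \ref{p:fixed}. Applying \eqref{eq:tail} to differences shows that the set itself is totally bounded. So $(B(X),L)$ is a compact quantum metric space.

The states which factor through some $B(X[n])$ form a convex set, and they detect positivity. They are therefore weak-$*$ dense, hence dense for $\mk$. Statements (1) and (2) for $X$ now follow from the finite case.

Finally, let $x$ belong to \eqref{eq:ball}. By Lemma \ref{l:smooth} there is a selfadjoint $b\in\cB(X[r])$ with $L(b)\leq1$, $\epsilon(b)=0$ and $\|x_r-b\|\leq q^r$. By (3) and \eqref{eq:tail} we have $\|x-\wit b\|\leq Cq^r$. Thus $\cB(X)$ is dense.
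\end{proof}

\subsection{Main theorems}
We now use the same letter for a marked diagram $X$ and for the pair $(B(X),L)$.

\begin{theorem}\label{t:local}
There are constants $C$ and $r_0$, depending only on $q$, such that the following holds. Every marked diagram $X$, finite or infinite, defines a compact quantum metric space with diameter between $C^{-1}$ and $C$, and
\[
\dist(X,X[r])\leq Cq^r\qquad\text{for all }r\in\mathbb N_0 .
\]
For $r\geq r_0$ and states $\psi,\psi'$ on $B(X[r])$ we moreover have
\[
(1+Cq^r)^{-1}\mk(\psi,\psi')\leq\mk(\psi\circ R,\psi'\circ R)\leq\mk(\psi,\psi') .
\]
\end{theorem}
\begin{proof}
Compactness and the upper bound on the diameter are contained in Propositions \ref{p:fixed}, \ref{p:uniform} and \ref{p:infinite}. The last display follows from \eqref{eq:restr}, Lemma \ref{l:smooth} and Proposition \ref{p:uniform} (3). For $r=r_0$ it gives the lower bound on the diameter, there being finitely many $X[r_0]$.

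For $r<r_0$, the estimate on $\dist$ follows from the diameter bound. Let $r\geq r_0$ and let $b\in B(X[r])$ be selfadjoint with $L(b)\leq1$. Choose a selfadjoint polynomial $b'$ with $L(b')\leq1$ and $\epsilon(b')=0$ within distance $q^r$ of $b-\epsilon(b)$. With the constant from Proposition \ref{p:uniform} (3), the element $x:=\epsilon(b)+(1+Cq^r)^{-1}\wit{b'}$ satisfies $L(x)\leq1$. Since $\|b'\|\leq C$, we have $\|R(x)-b\|\leq Cq^r$. Lemma \ref{l:bridge} and Proposition \ref{p:uniform} (1) finish the proof.
\end{proof}

Write $\Gr_q(a,b)$ for the quantum Grassmannian of $a$-planes in $\cc^{a+b}$. Let $\Gr_q(a,\infty)$ be the space attached to the half-line with its $a$-th node marked, and put $\cc P_q^\infty:=\Gr_q(1,\infty)$. The \emph{quantum Sato Grassmannian} $\Gr_q(\infty,\infty)$ is the space attached to the full line. In these cases all $d_i$ equal one.

\begin{theorem}\label{t:compact}
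The spaces attached to the finite and infinite marked diagrams form a compact set for the quantum Gromov-Hausdorff distance, in which the irreducible quantum flag manifolds are dense. We have
\[
\begin{split}
\dist\big(\Gr_q(a,b),\Gr_q(a,\infty)\big)&\leq Cq^b,\\
\dist\big(\Gr_q(a,b),\Gr_q(\infty,\infty)\big)&\leq Cq^{\min\{a,b\}}.
\end{split}
\]
The Lagrangian and orthogonal quantum Grassmannians of rank $\ell$ are within $Cq^\ell$ of the spaces attached to $C_\infty$ and $D_\infty$. The quantum quadrics of types $D_\ell$ (with all $d_i=1$) and $B_\ell$ are within $Cq^\ell$ of $\cc P_q^\infty$ and $\cc P_{q^2}^\infty$, respectively.
\end{theorem}
\begin{proof}
By Theorem \ref{t:local}, we have $\dist(X,Y)\leq Cq^r$ whenever $X[r]\cong Y[r]$. This gives density and all the estimates. For each $r$ there are finitely many possibilities for $X[r]$. Every sequence of marked diagrams therefore has a subsequence along which each ball is eventually constant. These balls are the balls of one marked diagram, finite or infinite, and the subsequence converges to it.
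\end{proof}

The operator $D$ from Subsection \ref{ss:comm} may have an infinite dimensional kernel. In the limit this can be repaired without changing the metric, by an argument with quasi-central approximate units going back to Baaj and Julg, \cite{BJ}.

\begin{theorem}\label{t:spectral}
For every infinite marked diagram $X$ there is a unital spectral triple over $B(X)$ whose commutator seminorm equals $L$ on all of $B(X)$. In particular, the quantum Sato Grassmannian is a spectral metric space.
\end{theorem}
\begin{proof}
Fix $r\geq1$. Let $H$ and $D$ be as in Subsection \ref{ss:comm} for the diagram $X[r]$, and let $J$ be the grading. Let $|\nu|$ be the sum of the coefficients of $\nu$ in the fundamental weights. Define the finite rank operator $Q_n$ to act on $H_\nu$ as the scalar $\max\{0,\min\{1,2-|\nu|/n\}\}$.

Multiplication by a polynomial changes $|\nu|$ by a bounded amount, so $\|[Q_n,x]\|\to0$ for every $x\in B(X[r])$. The convergence is uniform on the totally bounded set \eqref{eq:ball}. We may thus choose a subsequence with $\sum_j\|[Q_{n_j},x]\|\leq r^{-1}L(x)$ for all $x$. Put
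\[
G:=r+\sum_j(1-Q_{n_j}),\qquad D_r:=D+JG ,
\]
where both operators are defined block by block. Then $D_r^2=D^2+G^2$, so $D_r$ has compact resolvent and $|D_r|\geq r$. The odd part of $[D_r,x]$ is $[D,x]$, whence
\[
L(x)\leq\|[D_r,x]\|\leq(1+r^{-1})L(x)\qquad\text{for all }x\in B(X[r]).
\]
The algebra $B(X)$ acts faithfully on the direct sum of these Hilbert spaces. The operator $\bigoplus_r(1+r^{-1})^{-1}D_r$ has compact resolvent, and its commutator with $x=(x_r)$ has norm $\lim_rL(x_r)=L(x)$.
\end{proof}

The uniform bound on the diameter also forces the Haar states to concentrate at an exponential rate.

\begin{cor}
If $X$ is finite with highest root $\theta$, then
\[
h\big(|x-h(x)|^2\big)\leq Cq^{2(\rho,\theta)}\,h\big(|\Na x|^2\big)\qquad\text{for all }x\in\cB(X).
\]
If $X$ is infinite, then the Haar states of the $X[r]$ converge to a character of $B(X)$.
\end{cor}
\begin{proof}
Let $a$ be a $\Ul$-invariant unit vector in a non-trivial irreducible module, and put $y:=t_{a,a}$. Then $y^*=t_{\bar a,\bar a}$ and $\|E_s\bar a\|=\|F_sa\|=\|E_sa\|$, so unitarity gives $L(y)\leq\|E_sa\|$. As $\epsilon(y)=1$ and $h(y)=0$, the diameter bound shows that $\|\iota_a(w_\theta)\|=\|E_sa\|\geq C^{-1}$. The vector $\iota_a(w_\theta)$ has weight $\theta$, so the inequality follows from \eqref{eq:schur}, already with $\pa_\theta x$ in place of $\Na x$.

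Let $X$ be infinite. The Haar state of $X[r]$ takes the value $\de_{ij}Z(k\la)^{-1}$ on $z_i^*z_j$, and $Z(k\la)$ is non-decreasing in $r$. The Haar states therefore converge, by Proposition \ref{p:infinite}. Since $(\rho,\theta)$ is at least the rank, the limit has variance zero on $\cB(X)$, hence on $B(X)$. It is thus multiplicative.
\end{proof}

We add two comments on sharpness. In $\cc P_q^\ell$, number the coordinates of level one so that $d(j)=j$, and put $x_j:=z_j^*z_j$. This element vanishes on $\cc P_q^{j-1}$ and has norm one on $\cc P_q^j$, see \cite{VS}. Lemma \ref{l:symbol} gives $L(x_j)\leq q^{-j}$. Taking $j=r+2$ shows that the rate $q^r$ in Proposition \ref{p:uniform} (1) is optimal. Secondly, irreducibility cannot simply be omitted. Mark the first two nodes of $A_\ell$ and form the gradient from the Levi modules with lowest weights $\al_1$ and $\al_2$. The only non-zero component of the gradient of $x_j$ is then $q^{-1/2}t_{1j}^*z_j$, up to a phase. The elements $x_1,\ldots,x_\ell$ have uniformly bounded seminorms, vanish at $\epsilon$ and lie at mutual distance one, so this family of flag manifolds is not uniformly totally bounded.

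We end by returning to Dirac operators on a single flag manifold.

\begin{cor}
Let $X$ be finite and let $D'$ be an equivariant selfadjoint operator in a covariant representation of $B(X)$. Suppose that $\de L(x)\leq\|[D',x]\|<\infty$ for some $\de>0$ and all polynomials $x$. Then the Connes metric of $D'$, computed on the maximal Lipschitz algebra, metrizes the weak-$*$ topology.
\end{cor}
\begin{proof}
The proof of Lemma \ref{l:smooth} applies to $D'$. Hence
\[
\de L(x)\leq\liminf_n\|[D',x_{\ph_n}]\|\leq\|[D',x]\|\qquad\text{for all }x\in B(X),
\]
and the set \eqref{eq:ball} for $D'$ is totally bounded.
\end{proof}

The lower bound in the hypothesis holds whenever the component of $D'$ from functions to $(0,1)$-forms is a non-zero multiple of $\Na$, as it is for a Dolbeault-Dirac operator. It also holds for the twisted operators of D'Andrea and D\k{a}browski on $\cc P_q^\ell$, by the commutator formula in \cite[Subsection 5.1]{MK}. This recovers the main theorem of \cite{MK}.

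\begin{thebibliography}{99}

\bibitem{AK}
K.~Aguilar and J.~Kaad. The Podle\'s sphere as a spectral metric space. \emph{J. Geom. Phys.}, 133:260--278, 2018.

\bibitem{AKK1}
K.~Aguilar, J.~Kaad, and D.~Kyed. The Podle\'s spheres converge to the sphere. \emph{Comm. Math. Phys.}, 392(3):1029--1061, 2022.

\bibitem{AKK2}
K.~Aguilar, J.~Kaad, and D.~Kyed. Polynomial approximation of quantum Lipschitz functions. \emph{Doc. Math.}, 27:765--787, 2022.

\bibitem{BJ}
S.~Baaj and P.~Julg. Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:875--878, 1983.

\bibitem{BE}
D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

\bibitem{Con}
A.~Connes. Compact metric spaces, Fredholm modules, and hyperfiniteness. \emph{Ergodic Theory Dynam. Systems}, 9(2):207--220, 1989.

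\bibitem{DD}
F.~D'Andrea and L.~D\k{a}browski. Dirac operators on quantum projective spaces. \emph{Comm. Math. Phys.}, 295(3):731--790, 2010.

\bibitem{FH}
R.~Fioresi and C.~Hacon. On infinite dimensional grassmannians and their quantum deformations. arXiv:math/0111112.

\bibitem{Gro}
M.~Gromov. \emph{Metric structures for Riemannian and non-Riemannian spaces}. Birkh\"auser, 1999.

\bibitem{HK1}
I.~Heckenberger and S.~Kolb. The locally finite part of the dual coalgebra of quantized irreducible flag manifolds. \emph{Proc. London Math. Soc. (3)}, 89(2):457--484, 2004.

\bibitem{HK2}
I.~Heckenberger and S.~Kolb. De Rham complex for quantized irreducible flag manifolds. \emph{J. Algebra}, 305(2):704--741, 2006.

\bibitem{KK}
J.~Kaad and D.~Kyed. Gromov-Hausdorff continuity of quantum projective spaces. arXiv:2612.18417.

\bibitem{KS}
A.~Klimyk and K.~Schm\"udgen. \emph{Quantum groups and their representations}. Springer, 1997.

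\bibitem{Kra}
U.~Kr\"ahmer. Dirac operators on quantum flag manifolds. \emph{Lett. Math. Phys.}, 67(1):49--59, 2004.

\bibitem{KT}
U.~Kr\"ahmer and M.~Tucker-Simmons. On the Dolbeault-Dirac operator of quantized symmetric spaces. \emph{Trans. London Math. Soc.}, 2(1):33--56, 2015.

\bibitem{Lat}
F.~Latr\'emoli\`ere. The dual Gromov-Hausdorff propinquity. \emph{J. Math. Pures Appl.}, 103(2):303--351, 2015.

\bibitem{Li}
H.~Li. Compact quantum metric spaces and ergodic actions of compact quantum groups. \emph{J. Funct. Anal.}, 256(10):3368--3408, 2009.

\bibitem{Lus}
G.~Lusztig. \emph{Introduction to quantum groups}. Birkh\"auser, 1993.

\bibitem{MM}
S.~Mahanta and V.~Mathai. Operator algebra quantum homogeneous spaces of universal gauge groups. arXiv:1012.5893.

\bibitem{MK}
M.~H.~Mikkelsen and J.~Kaad. Spectral metrics on quantum projective spaces. arXiv:2310.04052.

\bibitem{NT}
S.~Neshveyev and L.~Tuset. \emph{Compact quantum groups and their representation categories}. Cours Sp\'ecialis\'es 20. Soci\'et\'e Math\'ematique de France, 2013.

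\bibitem{NV}
R.~Nest and C.~Voigt. Equivariant Poincar\'e duality for quantum group actions. \emph{J. Funct. Anal.}, 258(5):1466--1503, 2010.

\bibitem{OR}
N.~Ozawa and M.~A.~Rieffel. Hyperbolic group $C^*$-algebras and free-product $C^*$-algebras as compact quantum metric spaces. \emph{Canad. J. Math.}, 57(5):1056--1079, 2005.

\bibitem{Rie1}
M.~A.~Rieffel. Metrics on states from actions of compact groups. \emph{Doc. Math.}, 3:215--229, 1998.

\bibitem{Rie2}
M.~A.~Rieffel. Gromov-Hausdorff distance for quantum metric spaces. \emph{Mem. Amer. Math. Soc.}, 168(796):1--65, 2004.

\bibitem{Shi}
T.~Shioya. Metric measure limits of spheres and complex projective spaces. arXiv:1402.0611.

\bibitem{VS}
Y.~Soibelman and L.~Vaksman. Algebra of functions on the quantum group $\mathrm{SU}(n+1)$, and odd-dimensional quantum spheres. \emph{Algebra i Analiz}, 2(5):101--120, 1990.

\end{thebibliography}

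\end{document}
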